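\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Strange non-chaotic attractors in continuous time:\\ abundance in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We drive a gradient-like Morse--Smale flow of arbitrary dimension by a train of pulses
whose shape is modulated by a circle rotation. For a generic pulse, a long pause between
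pulses, and all frequencies outside a set of exponentially small measure, almost every
solution has negative Lyapunov exponents. Under two further open conditions, almost all
solutions converge to a single invariant graph, and this graph is not continuous.
Strange non-chaotic attractors thus occur for most frequencies in differential equations
with no monotone or linear structure. The underdamped pendulum with sinusoidally
modulated pulses is an example.
\end{abstract}

\section{Introduction}

A damped pendulum driven at two incommensurate frequencies can settle on a motion that has
negative Lyapunov exponents and yet depends discontinuously on the phase of the drive.
Such \emph{strange non-chaotic attractors} (SNAs) were introduced by Grebogi, Ott, Pelikan
and Yorke \cite{GOPY}. Simulations of the pendulum led Romeiras and Ott \cite{RO} to the
claim that they occur for a set of parameters of positive measure. It is this abundance,
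in ordinary nonlinear oscillators, that makes SNAs a type of motion in their own right,
next to quasiperiodic and chaotic motion.

The rigorous theory has so far been tied to one-dimensional fibres. SNAs are known for
projective actions of linear cocycles \cite{He,Yo,Bj05}, for pinched skew products
\cite{Ke}, at non-smooth saddle-node bifurcations of monotone interval maps
\cite{J09a,Fu1}, and in a forced quadratic family \cite{Bj09}. For forced circle
diffeomorphisms they occur on parameter sets of positive measure \cite{J09b,J13}; see
\cite{Ra} for a recent result with two attracting fixed points. The planar model of
\cite{AJK} is a linear cocycle with a radial nonlinearity. In continuous time, Fuhrmann
\cite{Fu3} obtained an open set of families of scalar equations, close to a logistic
equation forced by a localised bump, each of which has an SNA at its bifurcation parameter.

An oscillator with inertia lies outside this theory. Its flow preserves no order, and
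forcing folds its unstable manifolds into tangencies with its stable manifolds. The
inductive schemes of \cite{Yo,Bj05,J09b}, which follow finitely many critical intervals
from scale to scale, then lose control of the number and shape of these intervals.

We prove that SNAs are abundant in such systems, in any dimension. As in \cite{Fu3}, the
forcing acts during a short part of each period. The rest of the period is spent relaxing,
a regime that Wang and Young used to produce chaos from kicked limit cycles \cite{WY}. We
make no attempt to describe the critical sets. We only bound their size, by Yomdin's
theory, and deduce the dynamics from an elementary lemma on real sequences.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:pre} prepares the
proofs and Section~\ref{sec:proof} carries them out. We first fix the setting and quote
the one deep tool that we need.

\subsection{Setting and notation}

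Let $\T=\R/\Z$ and $M=\R^n/\Gamma$, where $\Gamma$ is a discrete subgroup, possibly
trivial. All vector fields are $C^\infty$. Let $X$ be a vector field on $M$ with flow
$\Phi^t$. A \emph{pulse} of duration $\tau$ is a vector field $G(t,\theta,x)$,
$\theta\in\T$, which vanishes for $t$ outside a compact subset of $(0,\tau)$. We study
\begin{equation}\label{eq:ode}
\dot x=X(x)+\sum_{k\in\Z}G\big(t-k(\tau+T),\,\theta+k\omega,\,x\big),
\end{equation}
and assume that solutions exist for all positive times. This equation is
quasiperiodically driven with frequency vector $(1,\omega)/(\tau+T)$. Indeed, its
right-hand side is obtained from the smooth function
$X(x)+G((\tau+T)\vartheta_1,\vartheta_2-\omega\vartheta_1,x)$, $0\le\vartheta_1<1$, on
$\T^2\times M$.

Let $K_\theta$ be the time-$\tau$ map of $\dot x=X(x)+G(t,\theta,x)$. It does not depend
on $T$ or $\omega$. The return map of \eqref{eq:ode} is
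\[
f(\theta,x)=(\theta+\omega,f_\theta(x)),\qquad f_\theta=\Phi^T\circ K_\theta ,
\]
and we put $f^k_\theta=f_{\theta+(k-1)\omega}\circ\dots\circ f_\theta$.

An \emph{invariant graph} is a bounded measurable map $\phi\colon\T\to M$ with
$f_\theta(\phi(\theta))=\phi(\theta+\omega)$ almost everywhere. For irrational $\omega$,
its largest Lyapunov exponent is the almost sure limit
$\lambda(\phi)=\lim_k\frac1k\log\|Df^k_\theta(\phi(\theta))\|$.

\begin{defn}
An invariant graph $\phi$ is an \emph{SNA} if $\lambda(\phi)<0$ and $\phi$ does not agree
almost everywhere with a continuous map.
\end{defn}

This is the definition used in \cite{J09b,Fu3}. Flowing $\phi$ for one period gives an
invariant graph of \eqref{eq:ode} over $\T^2$. It is continuous exactly when $\phi$ is,
and its exponent is $\lambda(\phi)/(\tau+T)$. So we work with $f$ throughout.

\subsection{Pulsed Morse--Smale flows}

Our first assumption concerns the undriven system.
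\begin{itemize}
\item[$(\A1)$] $X$ has finitely many equilibria. They are hyperbolic, and their stable and
unstable manifolds intersect transversally. There is a continuous proper function
$V\colon M\to[0,\infty)$ that strictly decreases along every non-constant orbit.
\end{itemize}
Then every orbit converges to an equilibrium, and so does every bounded backward orbit.
The set $\A=\bigcup_pW^u(p)$ is compact and attracts all compact sets. The stable manifold
of a sink is called its \emph{basin}.

The second assumption is generic (Proposition~\ref{prop:generic}). It allows tangencies
between $K_\theta(W^u(p))$ and $W^s(q)$, provided they unfold as $\theta$ varies.
\begin{itemize}
\item[$(\A2)$] For all equilibria $p,q$, the map
$\T\times W^u(p)\ni(\theta,x)\mapsto K_\theta(x)$ is transverse to $W^s(q)$.
\end{itemize}
The next assumption makes the attractor unique.
\begin{itemize}
\item[$(\A3)$] There are a phase $\theta_*$ and a sink $p_*$ such that $K_{\theta_*}$ maps
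every sink into the basin of $p_*$.
\end{itemize}
The last one makes it strange. Here $X$ and $K$ are lifted to $\R^n$, and different lifts
of a sink count as different sinks.
\begin{itemize}
\item[$(\A4)$] All unstable manifolds have dimension at most one. Moreover:
\begin{itemize}
\item[(a)] for every sink $p$, the curve $\theta\mapsto K_\theta(p)$ meets two different basins;
\item[(b)] for every saddle $q$ and every $\theta$, the curve $K_\theta(W^u(q))$ meets two
different basins.
\end{itemize}
\end{itemize}

\subsection{Basic facts from Yomdin's theory}

Let $Q=[0,1]^d$. We write $\|h\|_\nu$ for the supremum of the norms of the derivatives of
$h$ of orders $1,\dots,\nu$. A \emph{chart} is a $C^\nu$ map $\psi\colon Q\to Q$ with
$\|\psi\|_\nu\le1$. Charts \emph{cover} a set if their images do.

\begin{thm}[Yomdin \cite{Y87}, Gromov {\cite[Lemma 3.4]{Gr}}; see also \cite{Bu}]\label{thm:YG}
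Let $h\colon Q\to\R^m$ be $C^\nu$ with $\|D^\nu h\|\le A$, where $A\ge1$. The preimage
under $h$ of any unit ball is covered by at most $C(d,m,\nu)A^{d/\nu}$ charts $\psi$ with
$\|h\circ\psi\|_\nu\le1$.
\end{thm}

We also need a case of Yomdin's quantitative Sard theorem \cite{Y83}.

\begin{cor}\label{cor:sard}
Let $\nu\ge2d+1$ and let $u\colon Q\to\R$ satisfy $\|u\|_\nu\le1$. Then for $0<\sigma\le1$,
\[
\Leb\, u(\{|Du|\le\sigma\})\le C(d,\nu)\,\sigma^{1/2}.
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:YG} to $h=Du/\sigma$, with smoothness $\nu-1$. The set
$\{|Du|\le\sigma\}$ is covered by $C\sigma^{-1/2}$ charts that meet it. On each of them
$|Du|\le(1+\sqrt d)\sigma$, so $u$ maps each into an interval of length $C\sigma$.
\end{proof}

\section{Main results}\label{sec:main}

Fix a sublevel set $B$ of $V$ that contains all equilibria in its interior. It may be as
large as we like. For large $T$ we have $f_\theta(B)\subseteq B$ for all $\theta$.

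\begin{thm}\label{thm:neg}
Assume $(\A1)$ and $(\A2)$. There are $c>0$ and $T_0$ such that for every $T\ge T_0$ there
is a set $\Omega_T\subset\T$ of irrational numbers, with
$\Leb(\T\setminus\Omega_T)\le e^{-cT}$, for which the following holds. If
$\omega\in\Omega_T$, then:
\begin{itemize}
\item[(i)] for all $k\ge1$,
\[
\Leb\{(\theta,x)\in\T\times B:\ \|Df^k_\theta(x)\|>e^{-ckT}\}\le e^{-ckT};
\]
\item[(ii)] no ergodic measure of $f$ on $\T\times B$ has a fibre Lyapunov exponent in
$(-cT,cT)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:sna}
Assume $(\A1)$--$(\A3)$. Then $c$ and $T_0$ can be chosen so that for $T\ge T_0$ and
$\omega\in\Omega_T$ there is an invariant graph $\phi$ with $\lambda(\phi)\le-cT$ and
\[
\limsup_{k\to\infty}\frac1k\log\operatorname{dist}\big(f^k_\theta(x),\phi(\theta+k\omega)\big)\le-cT
\qquad\text{for almost every }(\theta,x)\in\T\times B .
\]
If $(\A4)$ holds as well, then $\phi$ is an SNA. In fact there is no open interval on which
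it agrees almost everywhere with a continuous map.
\end{thm}

In particular, the measure carried by $\phi$ is the only physical measure in $\T\times B$.
The pulse is fixed and need not be small, large or monotone. It may fold the unstable
manifolds in any way compatible with $(\A2)$.

The assumptions can be checked by hand for the pendulum. Fix a smooth function $P$ with
compact support in $(0,1)$ and integral one, put $P_\tau(t)=\tau^{-1}P(t/\tau)$, and consider
\begin{equation}\label{eq:pend}
\ddot x+\gamma\dot x+\sin x=\sum_{k\in\Z}\big(\alpha+\beta\cos2\pi(\theta+k\omega)\big)\,
P_\tau\big(t-k(\tau+T)\big)
\end{equation}
on the cylinder. Let $v_*=v_*(\gamma)$ be the least positive velocity for which the
undriven pendulum, started at $x=0$, does not converge to $x=0$ in the lift.

\begin{thm}\label{thm:pend}
Let $0<\gamma<2$. There is a null set $\mathcal N\subset\R$ with the following property.
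Suppose that
\[
\alpha-\beta<v_*<\alpha+\beta\qquad\text{and}\qquad\alpha\pm\beta\notin\mathcal N .
\]
Then for every small $\tau$ there are $c>0$ and $T_0$ such that for all $T\ge T_0$ and all
$\omega$ outside a set of measure at most $e^{-cT}$, equation \eqref{eq:pend} has an SNA
that attracts Lebesgue almost every initial condition.
\end{thm}

Thus it suffices that some pulses send the resting pendulum over the top and others do not.
Bistable systems with any number of degrees of freedom are covered too.

\begin{cor}\label{cor:well}
Let $X$ be a vector field on $\R^n$, $n\ge2$, that satisfies $(\A1)$ and whose equilibria
are two sinks and one saddle with a one-dimensional unstable manifold. Then
$(\A2)$--$(\A4)$ hold for a non-empty $C^1$-open set of pulses. Each of them produces an
SNA for all large $T$ and all $\omega\in\Omega_T$.
\end{cor}

\begin{rem}
We use one modulating frequency and long pauses, and we do not identify individual
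elements of $\Omega_T$. The purely sinusoidal drive of \cite{RO} is not covered. We also
say nothing about the dimension of the SNA.
\end{rem}

The proof follows the size of a covector transported along an orbit. Transversality
prevents it from having a local maximum between pulses; this goes back to Ma\~n\'e
\cite{Ma} and Palmer \cite{Pa}. A high local maximum at a pulse signals that an unstable
direction is nearly tangent to a stable one. This is the higher-dimensional form of the
sink-source orbits of \cite{J09a}. We discard the frequencies for which two such events
can occur close together in time.

Eliminating double resonances in the frequency is a standard step for Schr\"odinger
operators \cite{BG,GS}, where the complexity of the resonant sets grows polynomially. In
our nonlinear setting it grows exponentially. What saves the argument is that $X$ has zero
entropy, so the rate of growth is arbitrarily small compared with the rates of contraction.
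The use of Yomdin charts to bound the volume of expanding orbits follows Kozlovski
\cite{Ko} and Burguet \cite{Bu}.

\section{Prerequisites}\label{sec:pre}

We assume $(\A1)$ from now on. Fix a sublevel set $B'$ of $V$ that contains $B$ and all the
sets $K_\theta(B)$. For large $T$ we have $\Phi^T(B')\subseteq B$. Constants denoted by $C$
do not depend on $T$, $\theta$ or $\omega$.

\subsection{Adjoint solutions}

An \emph{adjoint solution} along an orbit $x(t)$ of $X$ is a row vector $\xi(t)$ with
$\dot\xi=-\xi\,DX(x(t))$. Its pairing with any solution of the variational equation is
constant. If $x(t)\to q$, the variational equation has an exponential dichotomy on
$[0,\infty)$, and hence
\begin{equation}\label{eq:dich}
\xi\text{ is bounded for }t\ge0\iff\xi(0)\text{ annihilates }T_{x(0)}W^s(q)
\iff\xi(t)\to0\text{ as }t\to\infty.
\end{equation}
The same holds in backward time with $W^u$. So by $(\A1)$, no bounded complete orbit carries
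a bounded non-zero adjoint solution.

\begin{lem}\label{lem:convex}
For every $\eps>0$ there is $L$ with the following property. If $t_-,t_+\ge L$ and $\xi$ is
an adjoint solution along an orbit segment $x\colon[-t_-,t_+]\to B'$, then
\[
|\xi(0)|\le\eps\max\{|\xi(-t_-)|,|\xi(t_+)|\}.
\]
\end{lem}
\begin{proof}
Otherwise there is a sequence of such solutions with $t_\pm\to\infty$, $|\xi(0)|=1$ and
$|\xi(\pm t_\pm)|\le1/\eps$. Let $|\xi|$ attain its maximum at $u$. If, along a subsequence,
$u$ stays at bounded distance from an end of the interval, then the maxima are bounded and
we pass to a limit. If not, we move $u$ to time $0$, divide by $|\xi(u)|$, and pass to a
limit. In both cases we get a bounded non-zero adjoint solution along a complete orbit in
$B'$, which is impossible.
\end{proof}

Put $Z(\theta,x)=DK_\theta(x)^{-1}\partial_\theta K_\theta(x)$. Call $(\theta,x,\xi)$, with
$x\in\A$ and $|\xi|=1$, a \emph{tangency} if the adjoint solution through $(x,\xi)$ is bounded
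in the past and the one through $(K_\theta(x),\xi DK_\theta(x)^{-1})$ is bounded in the
future. By \eqref{eq:dich},
\begin{equation}\label{eq:A2}
(\A2)\text{ holds}\iff\xi Z(\theta,x)\ne0\text{ at every tangency.}
\end{equation}

\begin{prop}\label{prop:generic}
Each of $(\A2)$, $(\A3)$ and $(\A4)$ persists under $C^1$-small changes of $K$ on
$\T\times B$. For almost every $v\in\R^n$, the family $K_\theta+v$ satisfies $(\A2)$.
\end{prop}
\begin{proof}
For $(\A3)$ and $(\A4)$, use that basins are open and $\T$ is compact. The two adjoint
solutions of a tangency tend to zero. By Lemma~\ref{lem:convex} they are therefore bounded
by a constant that is locally uniform in $K$. So limits of tangencies are tangencies, and
by \eqref{eq:A2} the failure of $(\A2)$ is a closed condition. The last claim is the
parametric transversality theorem.
\end{proof}

\subsection{Reduction to a sequence of maps}

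Let $C_K\ge1$ bound $\|DK_\theta^{-1}\|$ on $B$. Take $L$ from Lemma~\ref{lem:convex} with
$\eps=1/(eC_K)$, and so large that $\|D\Phi^L(p)\|\le e^{-2}$ at every sink $p$. Write
$T=(N-1)L+L'$ with $N\in\mathbb N$ and $L\le L'<2L$. Thus $N$ is comparable to $T$, and
\emph{from now on $N$ is assumed to be large}. Given $\theta$ and $\omega$, we split each
period into $N$ steps:
\[
g_{kN}=\Phi^{L'}\circ K_{\theta+k\omega},\qquad g_j=\Phi^L\quad(j\notin N\Z).
\]
We call the elements of $N\Z$ \emph{pulse times}, and $\theta+k\omega$ the \emph{phase} at
time $kN$. Fix $\Lambda\ge2$, independent of $N$, such that
$\|Dg_j\|,\|(Dg_j)^{-1}\|\le e^\Lambda$ on $B'$. Put
\[
\delta=10^{-3}\Lambda^{-2},\qquad\kappa=\frac1{6\Lambda},\qquad r_0=\lfloor\kappa\delta N\rfloor .
\]

An \emph{orbit} is a sequence $x_j\in B'$, indexed by an interval of integers, with
$x_{j+1}=g_j(x_j)$ and with $x_j\in B$ at pulse times. We write $D_{i,j}$ for the derivative
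of $g_{j-1}\circ\dots\circ g_i$ at $x_i$. A \emph{coorbit} along it is a sequence of non-zero
covectors with $\xi_i=\xi_jD_{i,j}$. The \emph{profile} of a coorbit is the function $a$
obtained from $a(j)=\log|\xi_j|$ by linear interpolation. It is $\Lambda$-Lipschitz. By the
choice of $L$,
\begin{equation}\label{eq:convex}
a(j)\le\max\{a(j-1),a(j+1)\}-1\qquad(j\notin N\Z).
\end{equation}
So if a step within a period increases $a$ by less than $1$, then all earlier steps of that
period decrease $a$ by at least $1$. In particular, at most one step per period changes $a$
by less than $1$. Hence the total variation of $a$ on a real interval $I$ satisfies
\begin{equation}\label{eq:var}
\Var_Ia\ge(1-1/N)|I|-2 .
\end{equation}

\subsection{Charts for families of orbits}

\begin{lem}\label{lem:charts}
For every $d$ there is $\nu\ge2d+1$ such that the following holds for large $N$. Consider
sequences $x_{j+1}(z)=g_j(x_j(z))$, $j_0\le j<j_0+\ell$, depending on $z\in Q=[0,1]^d$.
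Suppose that $x_{j_0}$ and all phases involved are affine functions of $z$ with slope at
most one. Then the set of those $z$ for which the sequence is an orbit is covered by at most
\[
\exp\big(\max\{\ell,r_0\}/200\big)
\]
charts $\psi$ with $\|x_{j_0+\ell}\circ\psi\|_\nu\le1$. The same holds simultaneously for two
such families over the same time interval.
\end{lem}
\begin{proof}
This is Yomdin's argument \cite{Y87}; we check that the pulses do no harm. Put
$\eps=10^{-3}$ and choose $\nu\ge2d+1$ with $d\Lambda/\nu\le\eps$. We shall choose an integer
$b$ and then a small $\eta>0$. Say that a chart $\psi$ is \emph{small at time $j$} if
$\|\psi\|_\nu\le\eta$ and $\|x_j\circ\psi\|_\nu\le\eta$. We always discard charts whose image
contains no parameter that gives an orbit. Subdividing $Q$ yields a bounded number of charts
that are small at time $j_0$.

Let $\psi$ be small at time $j$, and suppose that the next $b$ steps contain no pulse. Put
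\[
h=\eta^{-1}\big(\psi,\ \Phi^{bL}\circ x_j\circ\psi\big).
\]
If $\eta$ is small enough in terms of $b$ and $\nu$, the chain rule gives
$\|D^\nu h\|\le4e^{b\Lambda}$. The first component of $h$ has a range of diameter at most
$\sqrt d$. By Theorem~\ref{thm:YG}, the part of $\psi(Q)$ on which $x_{j+b}$ lies in a given
ball of radius $\eta$ is covered by at most $C(d,n,\nu)e^{\eps b}$ charts that are small at
time $j+b$. Choose $b$ so that this number is at most $e^{2\eps b}$.

All invariant measures of $\Phi^L|_{B'}$ are carried by equilibria, so this map has zero
topological entropy. Hence, for every $m$, the set $B'$ is covered by $Ce^{\eps m}$ Bowen
balls of length $m$ and radius $\eta$. Follow each of them with the construction above. We
see that a stretch of $m$ steps without a pulse, with $m$ a multiple of $b$, multiplies the
number of small charts by at most $Ce^{3\eps m}$.

Each period leaves at most $b$ further steps, one of which is the pulse. These steps have
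bounded derivatives with respect to the point and the phase. So they cost a bounded factor,
by subdivision of $Q$. In total we need at most $C^{2+\ell/N}e^{3\eps\ell}$ charts, which
gives the claim for large $N$. For two families, argue in the same way on $M\times M$.
\end{proof}

\section{The quasiperiodically pulsed flow}\label{sec:proof}

We now assume $(\A2)$ as well. The following notion captures the near-tangencies of an
orbit.

\begin{defn}
Given $\omega$, a phase $\theta$ is \emph{$r$-critical}, $r\in\mathbb N$, if there is an orbit
on $[-r,r]$, with phase $\theta$ at time $0$, that carries a coorbit with
\[
|\xi_0|=1\qquad\text{and}\qquad|\xi_j|\le e^{1-|j|/4}\quad(|j|\le r).
\]
\end{defn}

This is a closed condition on $(\theta,\omega)$, and it becomes stronger as $r$ grows.

\subsection{Exclusion of frequencies}

\begin{prop}\label{prop:sard}
Let $r\ge r_0$.
\begin{itemize}
\item[(i)] For every $\omega$, the $r$-critical phases have measure at most $e^{-r/10}$.
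\item[(ii)] Let $1\le m\le r^2$. The set of $\omega$ for which some $\theta$ and
$\theta+m\omega$ are both $r$-critical has measure at most $e^{-r/10}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $(x_j)$ and $(\xi_j)$ show that $\theta$ is $r$-critical, and put
$w_k=\xi_{kN}Z(\theta+k\omega,x_{kN})$. Then $|w_k|\le Ce^{-|k|N/4}$.

We claim that $|w_0|\ge c_0$ for some $c_0>0$ independent of $N$ and $r$. Otherwise, take a
sequence with $N\to\infty$, hence $r\to\infty$, and $w_0\to0$. A limit of $(\theta,x_0,\xi_0)$
is a tangency with $\xi_0Z(\theta,x_0)=0$. This contradicts \eqref{eq:A2}.

Now vary $\theta$, $\omega$ and $x_{-r}$, and denote first variations by dots. The quantity
$\xi_j\dot x_j$ changes only at pulses, so
\[
\xi_r\dot x_r-\xi_{-r}\dot x_{-r}=\sum_{-r\le kN<r}w_k\,(\dot\theta+k\dot\omega).
\]
The term $k=0$ dominates the sum. Hence there is a number $s$ with $|s|\le1/4$, independent
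of the variation, such that
\begin{equation}\label{eq:lin}
|\dot\theta+s\dot\omega|\le Ce^{-r/4}\big(|\dot x_r|+|\dot x_{-r}|\big).
\end{equation}

To prove (ii), let $(y_j)$ be a second orbit on $[-r,r]$, with phase $\theta+m\omega$ at time
$0$. The two orbits are determined by
$(\theta,\omega,x_{-r},y_{-r})\in[0,1]^2\times B'\times B'$. Cover this set by $Cr^{3d}$ cubes
of side $r^{-3}$, where $d=2n+2$. After rescaling a cube to $Q$, Lemma~\ref{lem:charts}
applies with $\ell=2r$. We obtain $Cr^{3d}e^{r/100}$ charts in all. In each of them,
$x_{\pm r}$ and $y_{\pm r}$ have derivatives of norm at most one, and $\|\omega\|_\nu\le1$.

Consider a point of a chart at which both orbits carry coorbits as in the definition. Apply
\eqref{eq:lin} to each of them. For every unit direction in the chart,
\[
|\dot\theta+s\dot\omega|\le Ce^{-r/4},\qquad|\dot\theta+(m+s')\dot\omega|\le Ce^{-r/4},
\]
with $|s|,|s'|\le1/4$. Since $m\ge1$, we get $|\dot\omega|\le Ce^{-r/4}$. By
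Corollary~\ref{cor:sard}, the values of $\omega$ at such points have measure at most
$Ce^{-r/8}$ for each chart. Summing over the charts proves (ii).

For (i), keep $\omega$ fixed and use one orbit. Then \eqref{eq:lin} gives
$|\dot\theta|\le Ce^{-r/4}$, and we apply Corollary~\ref{cor:sard} to $\theta$.
\end{proof}

Let $\Omega_T$ be the set of irrational $\omega$ with the property
\begin{equation}\label{eq:nodouble}
\text{if $r\ge r_0$ and $1\le m\le r^2$, then $\theta$ and $\theta+m\omega$ are never both $r$-critical.}
\end{equation}
Its complement has measure at most $\sum_{r\ge r_0}r^2e^{-r/10}\le e^{-cT}$. From now on,
$\omega\in\Omega_T$.

\subsection{The shape of a profile}

Let $a$ be a profile and $I=[u,v]$ an interval in its domain. An \emph{island} at level $y$ is
a component of $\{t\in I:a(t)>y\}$ that contains neither $u$ nor $v$. Let $\Sigma(I)$ be the
integral over $y$ of the number of islands at level $y$. For all but finitely many
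$y>\min_Ia$, the equation $a=y$ has two solutions for each island and one for each end of $I$
at which $a>y$. Integrating over $y$ gives
\begin{equation}\label{eq:island}
\Var_Ia=a(u)+a(v)-2\min_Ia+2\Sigma(I).
\end{equation}

A pulse time $j$ is a \emph{summit of radius $\rho$} if $a$ is defined and at most $a(j)$ on
$[j-\rho,j+\rho]$. It is a summit \emph{in $I$} if this interval lies in $I$. Let $n_I(\rho)$
be the number of summits of radius $\rho$ in $I$.

Assign each island to its leftmost highest point $j$. By \eqref{eq:convex}, $j$ is a pulse
time. If the island has level $y$, then $j$ is a summit of radius $(a(j)-y)/\Lambda$ in $I$.
Different islands at one level are assigned to different points. Therefore
\begin{equation}\label{eq:sigma}
\Sigma(I)\le\Lambda\int_0^\infty n_I(\rho)\,d\rho .
\end{equation}

The next lemma is the core of the argument. It says that a summit, which is defined by an
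inequality alone, is automatically a place of exponential decay.

\begin{lem}\label{lem:summit}
The phase at a summit of radius $\rho\ge\delta N$ is $\lfloor\kappa\rho\rfloor$-critical.
Two different summits of radius $\rho\ge\delta N$ are more than $\rho^2$ apart.
\end{lem}
\begin{proof}
For a given $\rho$, the second assertion follows from the first and \eqref{eq:nodouble},
because $N\lfloor\kappa\rho\rfloor^2\ge\rho^2$. We prove the first by induction on
$\lfloor\log_2(\rho/\delta N)\rfloor$. So let $0$ be a summit of radius $\rho_0$, with
$a(0)=0$, and suppose that the lemma holds for all radii in $[\delta N,\rho_0/2]$.

Let $0<t\le\rho_0$ and $I=[0,t]$. A summit in $I$ has radius $\rho\le\rho_0/2$, and $0$ is a
summit of that radius too. So $n_I(\rho)\le t/\rho^2$ for $\rho\ge\delta N$. For smaller
$\rho$ we use $n_I(\rho)\le t/N$. By \eqref{eq:sigma},
\begin{equation}\label{eq:s1}
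\Sigma([0,t])\le\Lambda\Big(\delta t+\frac t{\delta N}\Big)\le2\Lambda\delta t .
\end{equation}
Since $a(t)\le0$, it follows from \eqref{eq:var} and \eqref{eq:island} that
\begin{equation}\label{eq:s2}
\min_{[0,t]}a\le1-t/3 .
\end{equation}

Now let $1\le t\le\kappa\rho_0$. Applying \eqref{eq:s2} to $t/\kappa$ gives
\[
\min_{[0,t/\kappa]}a\le1-2\Lambda t<-\Lambda t\le\min_{[0,t]}a .
\]
So after time $t$, and no later than $t/\kappa$, the profile falls below $\min_{[0,t]}a$.
Hence $t$ lies in an island of $[0,t/\kappa]$ at every level between $\min_{[0,t]}a$ and
$a(t)$. By \eqref{eq:s1} and \eqref{eq:s2},
\[
a(t)\le\min_{[0,t]}a+\Sigma([0,t/\kappa])\le1-t/3+12\Lambda^2\delta t\le1-t/4 .
\]
The same argument applies to negative times.
\end{proof}

Let $\rho(I)$ be the largest radius of a summit in $I$, or $0$ if there is none. We always
have $n_I(\rho)\le|I|/N+1$, and for $\rho\ge\delta N$ the lemma gives
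$n_I(\rho)\le1+|I|/\rho^2$. So \eqref{eq:sigma} yields
\begin{equation}\label{eq:sigma2}
\Sigma(I)\le\Lambda\big(2\delta|I|+\delta N+\rho(I)\big).
\end{equation}

Call $\theta$ \emph{regular} if, for every $k\in\Z$, the phase $\theta+k\omega$ is not
$\lfloor\kappa\delta N(1+|k|)\rfloor$-critical. By Proposition~\ref{prop:sard}(i), the set
$\mathcal R$ of regular phases has measure at least $1-e^{-cT}$. If the phase at time $0$ is
regular, then by Lemma~\ref{lem:summit} a summit at $kN$ has radius less than
$\delta N(1+|k|)$. Hence, for every profile,
\begin{equation}\label{eq:reg}
\Sigma(I)\le3\Lambda\delta\,(|I|+N)\qquad\text{whenever }0\in I .
\end{equation}

\subsection{Negative Lyapunov exponents}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
(i) Let $\ell=kN$. Discard those $\theta$ for which one of the phases $\theta+i\omega$,
$0<i<k$, is $\lfloor\kappa\delta\ell\rfloor$-critical. By Proposition~\ref{prop:sard}(i), they
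have measure at most $k\exp(-\lfloor\kappa\delta\ell\rfloor/10)$. For the remaining $\theta$,
every profile on $[0,\ell]$ has $\rho([0,\ell])\le\delta\ell$. So \eqref{eq:var},
\eqref{eq:island} and \eqref{eq:sigma2} give
\begin{equation}\label{eq:V}
a(0)+a(\ell)-2\min_{[0,\ell]}a\ge0.9\,\ell .
\end{equation}

Fix such a $\theta$ and some $j\le\ell$. Cover $B$ by finitely many unit cubes and apply
Lemma~\ref{lem:charts} with $x_0$ as the parameter. For each resulting chart,
$\|D\psi\|\le1$ and $\|D_{0,j}D\psi\|\le1$. Hence $|\det D\psi|\le\|D_{0,j}\|^{-1}$. By the area
formula, the set of $x_0\in B$ with $\|D_{0,j}\|>e^{\ell/10}$ has measure at most
$Ce^{\ell/200-\ell/10}$. Discard these sets for all $j\le\ell$.

For the remaining $x_0$, every profile satisfies $a(0)-\min_{[0,\ell]}a\le\ell/10$. Then
\eqref{eq:V} gives $a(\ell)-a(0)\ge0.7\,\ell$. As $\xi_\ell$ is arbitrary and
$\xi_0=\xi_\ell D_{0,\ell}$, we conclude that
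\begin{equation}\label{eq:contr}
\|Df^k_\theta(x_0)\|\le e^{-0.7kN}.
\end{equation}
The discarded set has measure at most $e^{-ckT}$ for a suitable $c>0$.

(ii) An ergodic measure projects to Lebesgue measure on $\T$. So some point that is regular
in the sense of Oseledets lies over $\mathcal R$. If $\chi$ is one of its exponents, there is a
profile with $a(t)=-\chi t/N+o(t)$. By \eqref{eq:reg}, inequality \eqref{eq:V} holds for all
large $\ell$. Its left-hand side equals $|\chi|\ell/N+o(\ell)$, so $|\chi|\ge0.9N$.
\end{proof}

\subsection{Occurrence of an attracting graph}

Say that an orbit is \emph{contracted} at a pulse time $j$ if $\|D_{j_0,j}\|\le e^{-N/100}$ for
some $j_0<j$. At regular phases, this property is never lost again.

\begin{lem}\label{lem:relapse}
Let $U$ be a neighbourhood of the sinks, and let $N$ be large in terms of $U$. Suppose that an
orbit is contracted at time $0$ and that the phase at time $0$ is regular. Then
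\begin{equation}\label{eq:relapse}
\|D_{i,j}\|\le\exp\big(-(j-i)+(j+N)/40\big)\qquad(0\le i\le j).
\end{equation}
In particular, the orbit is contracted at all later pulse times. Moreover:
\begin{itemize}
\item[(i)] $x_N\in U$;
\item[(ii)] every orbit $(y_j)$ with the same phases and with
$\operatorname{dist}(x_0,y_0)\le e^{-N/4}$ satisfies
$\operatorname{dist}(x_j,y_j)\le e^{-N/5-0.6j}$ for all $j\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
Take any profile with $a(0)=0$. Then $a(j_0)\le-N/100$ for some $j_0<0$. We claim that
$a>-N/100$ on $[0,\infty)$. Otherwise the component of $\{a>-N/100\}$ containing $0$ has a
compact closure $I$, of length at least $N/(50\Lambda)$. At both ends of $I$, the profile
takes its minimum over $I$. By \eqref{eq:island} and \eqref{eq:reg},
\[
\Var_Ia=2\Sigma(I)\le6\Lambda\delta(1+50\Lambda)|I|<|I|/2 ,
\]
which contradicts \eqref{eq:var}.

By \eqref{eq:island}, the negative variation of $a$ on $[0,j]$ equals
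$a(0)-\min_{[0,j]}a+\Sigma([0,j])$. It is thus at most $N/100+3\Lambda\delta(j+N)$. Together
with \eqref{eq:var} this gives
\[
a(j)-a(i)\ge(1-1/N)(j-i)-2-N/50-6\Lambda\delta(j+N)\ge(j-i)-(j+N)/40 .
\]
This proves \eqref{eq:relapse}.

(i) Let $N/10\le j<N$. If some profile had $a(j+1)-a(j)<1$, then by \eqref{eq:convex} it would
satisfy $a(0)\ge a(j)+j$. Then $\|D_{0,j}\|\ge e^j$, contrary to \eqref{eq:relapse}. Hence
$\|D\Phi^L(x_j)\|\le e^{-1}$ for all these $j$. So these points avoid a fixed neighbourhood of
the equilibria that are not sinks. We may assume that $U$ is a union of small balls that
$\Phi^L$ maps into themselves. Outside a neighbourhood of the equilibria, each step decreases
$V$ by a definite amount. So the orbit enters $U$ within a bounded number of steps after time
$N/10$, and it stays there until time $N$.

(ii) Put $v_j=y_j-x_j$, so that $v_{j+1}=D_{j,j+1}v_j+O(|v_j|^2)$. If the bound holds before
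time $j$, then by \eqref{eq:relapse}
\[
|v_j|\le e^{-j+(j+N)/40}\Big(e^{-N/4}+C\sum_{i<j}e^{i}\,e^{-2N/5-1.2i}\Big)\le e^{-N/5-0.6j}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sna}, first part]
By $(\A3)$, there are an open interval $J\ni\theta_*$ and a closed neighbourhood $U$ of the
sinks such that $K(J\times U)$ lies in a compact subset of the basin of $p_*$. By the choice
of $L$, for $\theta\in J$ the set $f_\theta(U)$ lies within $e^{-N/2}$ of $p_*$. Put
\[
\mathcal S=\{\theta\in\mathcal R:\ \theta-\omega\in J,\ \theta-2\omega\in\mathcal R\}.
\]
This set has positive measure. Lemma~\ref{lem:relapse} has two consequences.
\begin{itemize}
\item[(1)] If the phase at time $kN$ lies in $\mathcal S$ and an orbit is contracted at time
$(k-2)N$, then $x_{kN}$ lies within $e^{-N/2}$ of $p_*$.
\item[(2)] An orbit that starts at $p_*$, at a phase in $\mathcal S$, satisfies all conclusions of
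the lemma. Indeed, we may extend it backwards by $N-1$ constant steps, and then it is
contracted.
\end{itemize}

For almost every $\theta$, there are infinitely many positive integers $k_1<k_2<\dots$ with
$\theta-k_i\omega\in\mathcal S$. Put $\phi_i(\theta)=f^{k_i}_{\theta-k_i\omega}(p_*)$. If
$i'\ge i+2$, then by (2) and (1) the orbit that defines $\phi_{i'}(\theta)$ is within $e^{-N/2}$
of $p_*$ at time $-k_iN$. So by Lemma~\ref{lem:relapse}(ii),
\[
\operatorname{dist}(\phi_i(\theta),\phi_{i'}(\theta))\le e^{-0.6k_iN}.
\]
Hence $\phi=\lim_i\phi_i$ exists almost everywhere, and it is an invariant graph.

The orbits that define $\phi_i(\theta)$ are contracted at all pulse times after their start.
So the following facts pass to the limit, for almost every $\theta$. If $\theta\in\mathcal S$,
then $\phi(\theta)$ lies within $e^{-N/2}$ of $p_*$ and its orbit satisfies \eqref{eq:relapse}.
Thus $\lambda(\phi)\le-0.9N$. Furthermore, for any given closed neighbourhood $U$ of the sinks
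and large $N$,
\begin{equation}\label{eq:nearsink}
\phi(\theta)\in U\qquad\text{for almost every }\theta\in\mathcal R+\omega .
\end{equation}

Finally, by \eqref{eq:contr} and the Borel--Cantelli lemma, the orbit of almost every
$(\theta,x)\in\T\times B$ is contracted at all late pulse times. At a late visit of the phase to
$\mathcal S$, both this orbit and the orbit on $\phi$ lie within $e^{-N/2}$ of $p_*$, by (1). By
(2) and Lemma~\ref{lem:relapse}(ii), their distance then decays like $e^{-0.6kN}$.
\end{proof}

\subsection{Non-continuity of the graph}

We now assume $(\A4)$ and work in $\R^n$, keeping the notation for the lifted objects. By
transversality, each branch of the unstable manifold of a saddle converges to a sink. So $\A$
is a locally finite graph. Its vertices are the sinks, and its edges are the closures of the
unstable manifolds of the saddles.

\begin{lem}\label{lem:cut}
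For every small $\eta>0$ and all large $T$, the following holds. Let
$\psi\colon[u,v]\to\R^n$ be continuous, with $v-u\le\eta$. Suppose that its image lies within
$\eta$ of $\A$, and that $\psi(u)$ and $\psi(v)$ lie within $\eta$ of two different sinks. Then
there are $\theta',\theta''\in[u,v]$ such that $f_{\theta'}(\psi(\theta'))$ and
$f_{\theta''}(\psi(\theta''))$ are at distance less than $\eta$ from two different sinks.
\end{lem}
\begin{proof}
Choose small forward invariant open neighbourhoods $U_p$ of the sinks, compatible with
translation by $\Gamma$. Let $W_\eta(p)$ be the set of points that $\Phi^{1/\eta}$ maps into
$U_p$. As $\eta\to0$, these open sets increase to the basin of $p$. It suffices to show that
for small $\eta$, the curve $\theta\mapsto K_\theta(\psi(\theta))$ meets $W_\eta(p)$ for two
different sinks $p$. We can then take $T$ large.

Suppose that this fails for a sequence $\eta\to0$. After translations and passing to a
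subsequence, $[u,v]$ shrinks to a point $\theta$ and $\psi(u)$ tends to a sink $p$. Let $S$ be
the union of the edges at $p$. Stop each curve when it first comes within $\eta$ of another
sink or reaches distance one from $S$. A subsequence of the stopped curves converges in the
Hausdorff metric to a continuum $Y\subseteq\A$. It contains $p$, and also another sink or a
point outside $S$. Since $Y$ is connected, it contains a whole edge. By $(\A4)$(b), the map
$K_\theta$ sends two points of $Y$ into different basins. Nearby points of the curves give a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sna}, second part]
Suppose that $\phi$ agrees almost everywhere with a continuous map on some open interval. By
invariance, the same is true on every forward image of that interval, and these images cover
$\T$. So we may assume that $\phi$ is continuous and invariant everywhere. Lift it to a map
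$\R\to\R^n$. Then $\phi(\theta+1)-\phi(\theta)$ and
$\phi(\theta+\omega)-f_\theta(\phi(\theta))$ are constant elements of $\Gamma$.

Fix $\eta$ as in Lemma~\ref{lem:cut}, smaller than a third of the distance between any two
sinks. For large $T$, the image of $\phi$ lies within $\eta$ of $\A$. Call an interval $[u,v]$
\emph{spanning} if $v-u\le\eta$ and the points $\phi(u)$ and $\phi(v)$ are at distance at most
$\eta$ from two different sinks.

\emph{There is no spanning interval.} Otherwise, by compactness, there is a shortest one, and
it has positive length. Lemma~\ref{lem:cut} gives two phases $\theta',\theta''$ in it such that
$\phi(\theta'+\omega)$ and $\phi(\theta''+\omega)$ are at distance less than $\eta$ from
different sinks. Moving these two phases slightly towards each other, we get a shorter spanning
interval.

\emph{There is a spanning interval.} Let $p$ be a sink. By $(\A2)$, only countably many
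$\theta$ have $K_\theta(p)$ outside all basins. So by $(\A4)$(a), there are phases
$\theta_p',\theta_p''$ at distance less than $\eta/2$ for which $K_{\theta'_p}(p)$ and
$K_{\theta''_p}(p)$ lie in different basins. Choose $0<\eta'<\eta/4$ so small that the points
$K_\theta(x)$ stay in compact subsets of these basins whenever $|x-p|\le\eta'$ and $\theta$ is
within $\eta'$ of $\theta'_p$ or $\theta''_p$. There are finitely many sinks modulo $\Gamma$, so
one $\eta'$ serves for all of them. It does not depend on $T$.

Let $E\subseteq\R$ be the set of phases at which $\phi$ is within $\eta'$ of a sink. By
\eqref{eq:nearsink}, for large $T$ the set $E$ meets every interval of length $\eta'$. If the
sink in question is not the same for all phases in $E$, we have a spanning interval. If it is
always the same sink $p$, pick $\theta',\theta''\in E$ within $\eta'$ of $\theta'_p$ and
$\theta''_p$. For large $T$, the interval between $\theta'+\omega$ and $\theta''+\omega$ is then
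spanning.

This contradiction shows that $\phi$ is an SNA.
\end{proof}

\subsection{The pendulum and bistable systems}

\begin{proof}[Proof of Theorem~\ref{thm:pend}]
Put $v=\dot x$. The energy $V=v^2/2+1-\cos x$ strictly decreases along non-constant orbits.
There is one sink $p=(0,0)$, which is a focus because $\gamma<2$. There is one saddle
$q=(\pi,0)$, and by the decrease of energy it has no homoclinic orbit. So $(\A1)$ holds.

On $W^u(q)\setminus\{q\}$ we have $V<2$. Hence, in the lift, the two branches of $W^u(q)$
converge to $(0,0)$ and $(2\pi,0)$. It follows that each lift of $W^s(q)$ has different basins
on its two sides. On $W^s(q)\setminus\{q\}$ we have $V>2$, and so $v\ne0$. The stable direction
at $q$ is not vertical either. Thus $W^s(q)$ is everywhere transverse to the vertical direction.

Rescale time by $\tau$ during the pulse. This shows that, as $\tau\to0$, the family $K$
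converges in $C^1$ on compact sets to
\[
K^0_\theta(x,v)=(x,v+A(\theta)),\qquad A(\theta)=\alpha+\beta\cos2\pi\theta .
\]
By Proposition~\ref{prop:generic}, it suffices to check $(\A2)$--$(\A4)$ for $K^0$.

Let $\mathcal N$ be the set of $A\in\R$ for which $p+(0,A)\in W^s(q)$, or for which
$W^u(q)+(0,A)$ is not transverse to $W^s(q)$. Since $W^s(q)$ is transverse to the vertical
direction, $\mathcal N$ is a null set by Sard's theorem. For the same reason, the transversality
required in $(\A2)$ holds wherever $A'(\theta)\ne0$. At the two remaining phases
$A(\theta)=\alpha\pm\beta$, and there it holds because $\alpha\pm\beta\notin\mathcal N$.

The point $(0,v_*)$ lies on $W^s(q)$, and the vertical segment traced by $K^0_\theta(p)$ crosses
$W^s(q)$ there. This gives $(\A4)$(a), and also $(\A3)$, since the cylinder contains only one sink.

For $(\A4)$(b), fix $A=A(\theta)$. In the lift, the ends of the curve $W^u(q)+(0,A)$ converge to
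$(0,A)$ and $(2\pi,A)$. If $(0,A)$ lies in a basin, then $(2\pi,A)$ lies in a different one, and
we are done. Otherwise $(0,A)$ lies on a lift of $W^s(q)$. Since $p$ is a focus, the curve
spirals around this point, and so it meets the basins on both sides.

Finally, because of the damping, $\limsup_{t\to\infty}|v(t)|$ is bounded by a constant that does
not depend on the initial condition, on $\tau$, or on $T\ge1$. So we can choose $B$ such that
every solution enters it. Theorem~\ref{thm:sna} now applies. Its conclusion extends from $B$ to
the whole cylinder, because preimages of null sets under $f$ are null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:well}]
Since $\R^n$ is connected, the two branches of the unstable manifold of the saddle $q$ converge
to different sinks. As $n\ge2$, there is an isotopy $(H_s)_{s\in[0,1]}$ from the identity,
compactly supported in $\R^n\setminus\{q\}$, such that $H_{1/2}$ maps both sinks into the first
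basin and $H_1$ maps both into the second. Take a smooth surjection $s\colon\T\to[0,1]$.

The family $H_{s(\theta)}$ satisfies $(\A3)$ and $(\A4)$(a). It also satisfies $(\A4)$(b),
because it is the identity near $q$. Compose it with a small translation, cut off far away. By
Proposition~\ref{prop:generic}, we obtain a family $\tilde H_\theta$ that satisfies
$(\A2)$--$(\A4)$. It is the time-one map of a compactly supported vector field $Y(t,\theta,x)$.

Reparametrise time so that $Y$ acts during a compact subinterval of $(0,\tau)$. Put
$G=Y-\chi(t)X$, where $\chi\colon\R\to[0,1]$ is a smooth cutoff, compactly supported in
$(0,\tau)$ and equal to one on that subinterval. Then
$K_\theta=\Phi^{t_2}\circ\tilde H_\theta\circ\Phi^{t_1}$ for some $t_1,t_2\ge0$. The flow
preserves all stable and unstable manifolds, so $K$ satisfies $(\A2)$--$(\A4)$. Openness follows
from Proposition~\ref{prop:generic}, and the SNA is given by Theorem~\ref{thm:sna}.
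\end{proof}

\begin{thebibliography}{99}
\bibitem{AJK} V.~Anagnostopoulou, T.~J\"ager and G.~Keller. A model for the nonautonomous Hopf
bifurcation. \emph{Nonlinearity} 28 (2015).
\bibitem{Bj05} K.~Bjerkl\"ov. Positive Lyapunov exponent and minimality for a class of
one-dimensional quasi-periodic Schr\"odinger equations. \emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Bj09} K.~Bjerkl\"ov. SNA's in the quasi-periodic quadratic family.
\emph{Comm. Math. Phys.} 286 (2009).
\bibitem{BG} J.~Bourgain and M.~Goldstein. On nonperturbative localization with quasi-periodic
potential. \emph{Ann. of Math.} 152 (2000).
\bibitem{Bu} D.~Burguet. Entropy of physical measures for $C^\infty$ dynamical systems.
\emph{Comm. Math. Phys.} 375 (2020). arXiv:1812.04308.
\bibitem{Fu1} G.~Fuhrmann. Non-smooth saddle-node bifurcations I: existence of an SNA.
\emph{Ergodic Theory Dynam. Systems} 36 (2016).
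\bibitem{Fu3} G.~Fuhrmann. Non-smooth saddle-node bifurcations III: strange attractors in
continuous time. \emph{J. Differential Equations} 261 (2016). arXiv:1512.08763.
\bibitem{GS} M.~Goldstein and W.~Schlag. On resonances and the formation of gaps in the spectrum
of quasi-periodic Schr\"odinger equations. \emph{Ann. of Math.} 173 (2011).
\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke. Strange attractors that are not
chaotic. \emph{Physica D} 13 (1984).
\bibitem{Gr} M.~Gromov. Entropy, homology and semialgebraic geometry. S\'eminaire Bourbaki,
\emph{Ast\'erisque} 145--146 (1987).
\bibitem{He} M.~Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2.
\emph{Comment. Math. Helv.} 58 (1983).
\bibitem{J09a} T.~J\"ager. The creation of strange non-chaotic attractors in non-smooth saddle-node
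bifurcations. \emph{Mem. Amer. Math. Soc.} 201 (2009).
\bibitem{J09b} T.~J\"ager. Strange non-chaotic attractors in quasiperiodically forced circle maps.
\emph{Comm. Math. Phys.} 289 (2009).
\bibitem{J13} T.~J\"ager. Strange non-chaotic attractors in quasi-periodically forced circle maps:
Diophantine forcing. \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{Ke} G.~Keller. A note on strange nonchaotic attractors. \emph{Fund. Math.} 151 (1996).
\bibitem{Ko} O.~Kozlovski. An integral formula for topological entropy of $C^\infty$ maps.
\emph{Ergodic Theory Dynam. Systems} 18 (1998).
\bibitem{Ma} R.~Ma\~n\'e. Characterizations of AS diffeomorphisms. In \emph{Geometry and Topology},
Lecture Notes in Math. 597, Springer, 1977.
\bibitem{Pa} K.~J.~Palmer. Exponential dichotomies and transversal homoclinic points.
\emph{J. Differential Equations} 55 (1984).
\bibitem{Ra} K.~Rajasekar. Synchronisation under quasi-periodic forcing of circle diffeomorphisms
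with two attracting and two repelling fixed points. arXiv:2611.30217 (2026).
\bibitem{RO} F.~J.~Romeiras and E.~Ott. Strange nonchaotic attractors of the damped pendulum with
quasiperiodic forcing. \emph{Phys. Rev. A} 35 (1987).
\bibitem{WY} Q.~Wang and L.-S.~Young. From invariant curves to strange attractors.
\emph{Comm. Math. Phys.} 225 (2002).
\bibitem{Y83} Y.~Yomdin. The geometry of critical and near-critical values of differentiable
mappings. \emph{Math. Ann.} 264 (1983).
\bibitem{Y87} Y.~Yomdin. Volume growth and entropy. \emph{Israel J. Math.} 57 (1987).
\bibitem{Yo} L.-S.~Young. Lyapunov exponents for some quasi-periodic cocycles.
\emph{Ergodic Theory Dynam. Systems} 17 (1997).
\end{thebibliography}
\end{document}
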